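# Tree-level QCD emission vertices at all multiplicities and the inversion of the Regge limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrne, Del Duca, Gardi, Mo and Smillie determined the tree-level multi-Regge emission vertices of QCD with up to four partons. We remove the restriction on multiplicity. Every colour-ordered central and peripheral vertex, for any helicities and any number of massless flavours, is written as a finite sum of products of determinants in lightcone variables. Vertices with one or two Reggeized quarks follow by applying supercharges. We then show that the Regge limit can be undone. At arbitrary physical kinematics, the $n$-point tree superamplitude equals the MHV factor times the normalised $(n-4)$-parton central vertex of $\mathcal N=4$ super-Yang–Mills theory, evaluated at explicit physical momenta. This one vertex therefore fixes the peripheral vertices and all power corrections to the Regge limit.

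## 1 Introduction

When the partons produced in a collision form clusters that are far apart in rapidity, the amplitude splits into one factor per cluster. These factors are the multi-Regge emission vertices (MREVs). A cluster that accompanies a beam gives a peripheral-emission vertex (PEV), and a cluster far from both beams gives a central-emission vertex (CEV). The first example of a CEV is Lipatov's one-gluon vertex [2].

Ref. [1] obtained all tree-level MREVs of QCD with up to four final-state partons. Its method is to rewrite amplitudes in a minimal set of lightcone variables and expand them case by case. It covers gluon exchange and up to two quark pairs, and leaves quark exchange for later study.

Our goal is to determine these vertices in general and to find how much of the amplitude they retain. There are three results.

1. Eqs. (5.4) and (5.5) give all colour-ordered PEVs and CEVs in closed form, with no limit or recursion left to perform. Eq. (5.3) gives their QCD components for any number of flavours.
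2. Eq. (6.3) and Table 2 give all vertices with one or two Reggeized quarks.
3. Eq. (6.6) reconstructs the complete amplitude, at any rapidity separation, from the leading-power CEV of $\mathcal N=4$ super-Yang–Mills theory (sYM).

The paper is organised as follows. Section 2 reviews earlier work. Section 3 fixes the variables and states the published results that we use. Section 4 defines the vertices and section 5 derives their closed form. Section 6 treats quark exchange and the inversion of the Regge limit, and section 7 concludes. Appendix A contains a power-counting argument needed in section 5.

## 2 Motivation: what is known about emission vertices

Each additional logarithmic order of the BFKL equation requires tree-level vertices with one more parton. Explicit results up to four partons are found in [1, 3, 4].

Several methods apply beyond this multiplicity. Lipatov's effective action provides Feynman rules [5], and BCFW recursion has been extended to Reggeized gluons and quarks [6]. In $\mathcal N=4$ sYM, Grassmannian integrals and a momentum-twistor gluing operation have been proposed for Reggeon amplitudes [7]. Duhr and Liu derived contour integrals for gluonic vertices from a conjectured property of the scattering equations [8]. MHV diagrams were applied to gluonic vertices by Duhr [4] and related to Wilson lines in [9]. Section 5 adopts the MHV method and turns it into explicit formulae for all parton species.

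Quark Reggeization goes back to Fadin and Sherman [10] and has recently been formulated with Wilson lines [11]. Ref. [1] observed in one example that a supersymmetric Ward identity relates quark exchange to gluon exchange. We solve these identities in general, using the basis of Elvang, Freedman and Kiermaier [12].

The closest precursor of our inversion formula is the Regge exactness of Del Duca, Duhr and Smirnov [13]. They noted that the central limit with $n-4$ partons leaves the dual conformal cross ratios generic, and used this to compute the Wilson loop dual to MHV amplitudes. Dual conformal symmetry has also been used to organise power corrections at four points [14]. To our knowledge, a reconstruction of all helicity amplitudes from the CEV has not been given before.

## 3 Lightcone variables and superamplitudes

All momenta are outgoing. As in [1], legs 1 and 2 are the beams, with only $p_1^-<0$ and $p_2^+<0$ non-zero, and $s=p_1^-p_2^+$. We write

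$$E=\{4,\dots,n-1\},\qquad m=n-4,\qquad q_A=-p_3^\perp,\qquad q_B=p_n^\perp .$$

A vector is represented by the matrix

$$p=\begin{pmatrix}p^+&\bar p^\perp\\ p^\perp&p^-\end{pmatrix},\qquad p^2=\det p .$$

For the external legs, $p_i=\lambda_i\tilde\lambda_i^T$ with

$$\begin{aligned}
\lambda_i&=(1,w_i),&\tilde\lambda_i&=(p_i^+,\bar p_i^\perp),& w_i&=p_i^\perp/p_i^+\quad(2\le i\le n-1),\\
\lambda_n&=(v,1),&\tilde\lambda_n&=(p_n^\perp,p_n^-),& v&=p_n^+/p_n^\perp,\\
\lambda_1&=(0,1),&\tilde\lambda_1&=(0,p_1^-).
\end{aligned}\tag{3.1}$$

The bracket of $(a,b)$ with $(a',b')$ is $ba'-ab'$. Thus $\langle ij\rangle=w_i-w_j$ and $\langle n1\rangle=-v$. To recover the spinor normalisation of [1], multiply a vertex by $(p_i^+)^{-h_i}$ for each of its partons, of helicity $h_i$.

The variables of [1] are recovered from

$$X_i=\frac{p_{i+2}^+}{p_{i+3}^+},\qquad p_{j+3}^\perp=\frac{q_j}{1-z_j},\qquad q_{j+1}=-\frac{z_jq_j}{1-z_j},\qquad q_1=q_A .$$

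All our formulae are identities between rational functions and hold away from their poles.

The colour-ordered $\mathcal N=4$ superamplitude $\mathcal A_n$ is a polynomial in Grassmann variables $\eta_i^r$, $r=1,\dots,4$. A monomial of degree $2-2h$ in $\eta_i$ selects a state of helicity $h$. We set

$$\delta^4(\rho)=\rho^1\rho^2\rho^3\rho^4,\qquad Q=(Q_1,Q_2)=\sum_i\lambda_i\eta_i,\qquad \delta^8(Q)=\delta^4(Q_1)\,\delta^4(Q_2).$$

We use three published facts.

**(F1) MHV expansion** [15]. Draw a polygon whose sides are the legs in colour order. A *dissection* $\Gamma$ is a set of non-crossing diagonals, possibly empty. For a diagonal $d$, let $S_d$ be the legs on one side of it, and set

$$P_d=\sum_{i\in S_d}p_i,\qquad Q_d=\sum_{i\in S_d}\lambda_i\eta_i,\qquad \lambda_d\propto P_d\,(1,\xi)^T .$$

At a corner $c$, list the lines that meet there as $e_0,\dots,e_{\ell+1}$, going from the earlier side through the $\ell$ diagonals to the later side. Put $W_c=\prod_{i=0}^{\ell}\langle e_ie_{i+1}\rangle$. Then, for generic $\xi$,

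$$\mathcal A_n=\delta^8(Q)\sum_\Gamma\ \prod_{d\in\Gamma}\frac{\delta^4(\langle d\,Q_d\rangle)}{P_d^2}\ \prod_c\frac1{W_c}.\tag{3.2}$$

The product of the $W_c$ is the product of the Parke–Taylor denominators of the MHV vertices. Each term is independent of the normalisation of $\lambda_d$. The sign of the propagators fixes our phase convention for negative-helicity states.

**(F2) Supersymmetry.** $\mathcal A_n$ is proportional to $\delta^8(Q)$. It is invariant under $\eta_i\to\eta_i+\tilde\lambda_i\cdot\theta$ for any Grassmann spinor $\theta$.

**(F3) Dual conformal invariance** [16]. For the ordering $(1,\dots,n)$, let $x_1=0$ and $x_i=p_2+\dots+p_i$. With $\lambda_i=(a_i,b_i)$, define the momentum twistors and their partners by

$$Z_i=(a_i,b_i,\alpha_i,\beta_i),\qquad(\alpha_i,\beta_i)=(b_i,-a_i)\,x_i,\qquad\chi_i=\sum_{l=2}^i\langle il\rangle\eta_l .\tag{3.3}$$

Then

$$\mathcal A_n=\frac{\delta^8(Q)}{\langle12\rangle\cdots\langle n1\rangle}\,\mathcal R_n(Z;\chi).\tag{3.4}$$

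Here $\mathcal R_n=1+O(\chi^4)$ is rational in $Z$ and polynomial in $\chi$. It is invariant under $Z_i\to gZ_i$ for $g\in SL(4)$, and under separate rescalings of each pair $(Z_i,\chi_i)$.

## 4 Peripheral and central emission vertices

### 4.1 Definition

Take an ordering in which leg 1 directly follows leg $n$. Let these legs be gluons $n^-$ and $1^+$, which means taking the coefficient of $\delta^4(\eta_n)$ at $\eta_1=0$. The PEV is

$$\mathcal P=\lim_{X_{n-3}\to\infty}\frac{|q_B|^2}{s}\,\mathcal A_n\Big|_{n^-,\,1^+}.\tag{4.1}$$

In this limit $p_n^+\to0$, while $p_3,\dots,p_{n-1}$ are held fixed.

If in addition leg 3 directly follows leg 2, the CEV is

$$\mathcal C=\lim_{X_1\to\infty}|q_A|^2\,\mathcal P\Big|_{2^+,\,3^-}.\tag{4.2}$$

Here $p_3^+\to\infty$, while $q_A$ and the momenta in $E$ are held fixed. These definitions agree with those of [1] up to the phases assigned to the one-parton PEVs. We prove below that both limits exist.

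### 4.2 Colour structure

We allow the emitted partons to lie on either side of the Reggeons in the colour ordering. This covers every colour-ordered vertex that enters the dressing formulae of [1]. Colour decompositions for any number of quark lines are given in [17]. They are independent of the kinematics, and we have nothing to add to them.

## 5 Results for emission vertices

### 5.1 From $\mathcal N=4$ sYM to QCD with any number of flavours

Ref. [18] obtains QCD amplitudes with up to four quark lines from sYM, and Melia's recursion [19] does so for any number. We need an explicit version of this reduction. It rests on the classical basis of $SU(2)$ invariants labelled by non-crossing pairings; related constructions appear in [20].

Cut the colour ordering to obtain a linear order of the legs. Represent a positive-helicity quark by the gluino $\eta^f$, and a negative-helicity quark by $\eta^1\eta^2\eta^f$, with $f\in\{3,4\}$.

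For a non-crossing pairing $\omega$ of the quark legs, let $O_\omega$ contain the earlier leg of each pair and $\bar O_\omega$ the later one. Let $A(\omega)$ be the sYM component with $f=3$ on $O_\omega$ and $f=4$ on $\bar O_\omega$. With these values of $f$, define for another non-crossing pairing $\pi$

$$U_{\omega\pi}=\prod_{(i<j)\in\pi}\epsilon^{f_if_j},\qquad\epsilon^{34}=1 .\tag{5.1}$$

Suppose that each pair of $\pi$ joins opposite helicities. Then the QCD primitive amplitude whose quark lines have distinct flavours and follow $\pi$ is

$$A_\pi=\sum_\omega(U^{-1})_{\pi\omega}\,A(\omega).\tag{5.2}$$

Its overall sign is that of the corresponding gluino diagrams in $A(\pi)$.

*Derivation.* All external states are singlets under the $SU(2)$ that acts on $r=1,2$. Every internal line of a tree is therefore a singlet too. It is a gluon, one of the gluinos above, or one of the scalars $\eta^1\eta^2$ and $\eta^3\eta^4$.

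Among these fields only the gluinos transform under the $SU(2)$ that acts on $f$. Gluino lines thus run unbroken through each colour-ordered diagram, do not cross, and each contributes a factor $\epsilon^{f_if_j}$. Grouping the diagrams by their pairing gives $A(\omega)=\sum_\pi U_{\omega\pi}A_\pi$.

Next consider the conserved charge that counts indices $1,2$ minus indices $3,4$. It is $0$ for gluons, $\mp1$ for quarks of helicity $\pm\frac12$, and $\pm2$ for the scalars. Cutting a scalar line would divide the external legs into two sets, each consisting of gluons and complete pairs of $\pi$. If every pair joins opposite helicities, both sets are neutral, which is impossible. For such $\pi$ the diagrams in $A_\pi$ are exactly those of QCD.

Finally, $U_{\omega\pi}\neq0$ requires each pair of $\pi$ to contain one element of $O_\omega$. The positions in $O_\omega$ then sum to at least those in $O_\pi$, with equality only if $O_\omega=O_\pi$, that is, $\omega=\pi$. Hence $U$ is triangular with unit diagonal, and (5.2) follows. Amplitudes with identical flavours are the usual signed sums of the $A_\pi$.

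The coefficients in (5.2) are integers, so the formula commutes with the Regge limits. The vertices below are sums of terms proportional to

$$\prod_{a=1}^k\delta^4\Big(\sum_iM_{ai}\eta_i\Big)$$

for explicit matrices $M$. Let $N$ be the set of negative-helicity partons in the vertex, and $N_g\subseteq N$ the gluons among them. Only terms with $k=|N|$ contribute. For the QCD vertex, the Grassmann factor is replaced by

$$(\det M_N)^2\sum_\omega(U^{-1})_{\pi\omega}\,(-1)^{k(k-1)/2+\iota_\omega}\,\det M_{N_g\cup O_\omega}\,\det M_{N_g\cup\bar O_\omega}.\tag{5.3}$$

The subscripts select columns. The integer $\iota_\omega$ counts pairs $i\in N_g\cup O_\omega$, $j\in N_g\cup\bar O_\omega$ with $i$ later than $j$.

Indeed, each of the four values of $r$ contributes one minor, and the sign comes from sorting the $\eta$'s by leg. For gluons alone, (5.3) reduces to $(\det M_N)^4$.

### 5.2 Peripheral-emission vertices

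Merge the legs $n$ and $1$ into a single side $B$. This gives a polygon with $m+3$ sides. For each diagonal, take $S_d$ to be the set of legs on the side away from $B$, and define

$$w_d=\frac{P_d^\perp}{P_d^+},\qquad\rho_d=\sum_{i\in S_d}(w_i-w_d)\,\eta_i .$$

Form $W_c$ as in (F1), with $\langle ee'\rangle=w_e-w_{e'}$ and $\langle Be\rangle=-\langle eB\rangle=1$. Then, at every multiplicity and for every ordering,

$$\boxed{\ \mathcal P=\frac{q_B}{p_2^+}\ \delta^4\Big(\sum_{i=2}^{n-1}\eta_i\Big)\sum_\Gamma\ \prod_{d\in\Gamma}\frac{\delta^4(\rho_d)}{P_d^2}\ \prod_c\frac1{W_c}\ }\tag{5.4}$$

where $\Gamma$ runs over the dissections of this polygon and $p_2^+=-\sum_{i=3}^{n-1}p_i^+$. For $n=4$ this gives $\mathcal P=\delta^4(\eta_2+\eta_3)$.

*Derivation.* In (3.2), choose every $S_d$ so that it omits leg $n$. Then $\eta_n$ occurs only in $\delta^8(Q)$. At $\eta_1=0$, the coefficient of $\delta^4(\eta_n)$ is $\delta^4(\sum_i\langle in\rangle\eta_i)$, which tends to the first delta function in (5.4).

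Take the limit (4.1) at fixed $\xi$. The sum is independent of $\xi$, so we may afterwards let $\xi\to0$. Appendix A shows that two classes of terms then vanish: those with a diagonal ending between $n$ and $1$, and those with the diagonal that cuts off $\{n,1\}$.

What remains are the dissections of the merged polygon, with $\lambda_d\to(1,w_d)$ and $\lambda_n\to\lambda_1=(0,1)$. None of their brackets vanishes identically. To see this, note first that $P_d^+\neq0$, because no non-empty proper subset of $\{2,\dots,n-1\}$ has zero plus momentum. Moreover, the $w_e$ of different lines are different linear forms in the independent variables $p_3^\perp,\dots,p_{n-1}^\perp$.

The only singular factor is $1/\langle n1\rangle=-p_n^-/\bar q_B$. Multiplying it by $|q_B|^2/s$, with $s\simeq-p_n^-p_2^+$, gives the prefactor $q_B/p_2^+$.

### 5.3 Central-emission vertices

Use the same polygon, and call $A$ the corner between legs 2 and 3. A diagonal that ends at $A$ is called *eikonal*. Its set $S_d$ contains exactly one of the legs 2 and 3. Make the substitutions

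$$\eta_2=0,\qquad\eta_3=-\sum_{l\in E}\eta_l,\qquad w_2=w_3=0,\qquad p_2+p_3=k_A,$$

where $k_A^+=-\sum_{l\in E}p_l^+$, $k_A^-=0$ and $k_A^\perp=-q_A$. Then apply three rules.

- A non-eikonal diagonal has $w_d=P_d^\perp/P_d^+$ and $D_d=P_d^2$.
- An eikonal diagonal has $w_d=0$, $\;y_d=\pm P_d^\perp$ and $D_d=\pm\sum_{l\in S_d\cap E}p_l^-$. The upper sign applies if $3\in S_d$, and the lower sign if $2\in S_d$.
- At the corner $A$ only, the brackets are $\langle ee'\rangle=y_e-y_{e'}$, with $y_2=0$ and $y_3=-q_A$.

With $\rho_d$ defined as before, the CEV for any number of partons is

$$\boxed{\ \mathcal C=-|q_A|^2\,q_B\sum_\Gamma\ \prod_{d\in\Gamma}\frac{\delta^4(\rho_d)}{D_d}\ \prod_c\frac1{W_c}\ }\tag{5.5}$$

*Derivation.* In (5.4), take the coefficient of $\delta^4(\eta_3)$ at $\eta_2=0$. This imposes the stated value of $\eta_3$.

Let $\Lambda=p_3^+\to\infty$. Every line that meets at $A$ has $w_e\simeq y_e/\Lambda$, and an eikonal diagonal has $P_d^2\simeq\Lambda D_d$. With $\ell$ eikonal diagonals, $1/W_A$ grows as $\Lambda^{\ell+1}$ and the propagators supply $\Lambda^{-\ell}$. The prefactor supplies $1/p_2^+\simeq-1/\Lambda$. Each term therefore has the finite limit shown, provided that no denominator degenerates.

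The $y_e$ at $A$ are generically distinct. At any other corner, at most one line has $w_e\to0$, because at most one line joins that corner to $A$. All other $w_e$ have generic non-zero limits. This proves (5.5).

### 5.4 Examples

In the ordering $(1,\dots,n)$, the empty dissection gives the all-plus vertex

$$\mathcal C_+=-\frac{\bar q_A\,q_B}{w_4\prod_{l=4}^{n-2}(w_l-w_{l+1})}.\tag{5.6}$$

After division by $\prod_l p_l^+$, this agrees with the one-, two- and three-gluon results of [1]. We write $\hat{\mathcal C}=\mathcal C/\mathcal C_+$.

**One parton.** The two diagonals have $S_d=\{3,4\}$ and $S_d=\{2,3\}$. They give

$$\hat{\mathcal C}=1+\frac{p_4^\perp q_A}{(p_4^+)^2q_B}\left(\frac1{\bar p_4^\perp}-\frac1{\bar q_A}\right)\delta^4(\eta_4).$$

In the normalisation of [1], the two gluon components of $\mathcal C$ are $-\bar q_Aq_B/p_4^\perp$ and $-q_A\bar q_B/\bar p_4^\perp$. These are the two helicities of the Lipatov vertex.

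**Two partons.** The part of $\hat{\mathcal C}$ of degree four is $\sum_df_d\,\delta^4(\rho_d)$, with the entries of Table 1. There

$$q_2=q_A-p_4^\perp,\qquad w_{23}=\frac{q_A}{p_4^++p_5^+},\qquad w_{234}=\frac{q_2}{p_5^+},\qquad w_{45}=\frac{q_A-q_B}{p_4^++p_5^+}.$$

| $S_d$ | $\rho_d$ | $f_d$ |
|---|---|---|
| $23$ | $w_{23}(\eta_4+\eta_5)$ | $-\dfrac{w_4}{q_A\bar q_A\,w_{23}^2(w_{23}-w_4)}$ |
| $234$ | $w_4\eta_4+w_{234}\eta_5$ | $-\dfrac{w_4-w_5}{(q_2\bar q_2+p_5^+p_4^-)\,w_{234}(w_4-w_{234})(w_{234}-w_5)}$ |
| $34$ | $w_4\eta_4$ | $-\dfrac{q_A(w_4-w_5)}{q_2\,p_4^\perp p_4^-\,w_4w_5}$ |
| $345$ | $w_4\eta_4+w_5\eta_5$ | $\dfrac{q_A}{q_B(q_A-q_B)(p_4^-+p_5^-)\,w_5}$ |
| $45$ | $(w_4-w_{45})\eta_4+(w_5-w_{45})\eta_5$ | $\dfrac{w_4}{s_{45}\,w_{45}(w_{45}-w_4)(w_5-w_{45})}$ |

*Table 1. The two-parton CEV with one negative-helicity parton.*

Parity is not manifest in this form, and it provides a check that can be done by hand. For real transverse momenta, the helicity configurations $(-,+)$ and $(+,-)$ must agree. At $p_4^+=1$, $p_5^+=2$ and $(q_A,q_2,q_B)=(5,3,2)$, their ratios to the all-plus vertex are

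$$\tfrac23-\tfrac{32}{17}-5+\tfrac{160}{27}+\tfrac89=\tfrac{275}{459},\qquad 4\left(\tfrac23-\tfrac{81}{136}+0+\tfrac5{216}+\tfrac1{18}\right)=\tfrac{275}{459}.$$

## 6 Relations among MREVs

### 6.1 Supersymmetric Ward identities and quark exchange

Introduce

$$\eta_A=\eta_2+\eta_3,\qquad\zeta_A=-\frac{\eta_2}{p_2^+},\qquad\eta_B=\eta_n+\eta_1,\qquad\zeta_B=-\frac{\eta_1}{p_1^-},$$

and for $l\in E$ set

$$\hat\eta_l=\eta_l+p_l^+\zeta_A+\bar p_l^\perp\zeta_B .\tag{6.1}$$

By (F2), $\mathcal A_n=\delta^8(Q)F$, and we may use $Q=0$ to eliminate $\eta_3$ and $\eta_n$ from $F$. Then $\langle3n\rangle^4F$ is the coefficient of $\delta^4(\eta_3)\delta^4(\eta_n)$ in $\mathcal A_n$. So $F$ is unique and inherits the shift invariance. The shift with $\theta=(\zeta_A,\zeta_B)$ removes $\eta_1$ and $\eta_2$. As in [12], we obtain the exact relation

$$\mathcal A_n=\frac{\delta^8(Q)}{\langle3n\rangle^4}\,\mathcal A_n\Big|_{1^+,\,2^+,\,3^-,\,n^-}(\hat\eta).\tag{6.2}$$

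Conversely, $\delta^8(Q)$ times any function of $\hat\eta$ satisfies (F2). This explains the absence of Ward identities among CEVs noted in [1]. The components that define the CEV are free coordinates on the space of solutions.

In the new variables,

$$Q_1=\eta_A+\sum_{l\in E}\eta_l+v(\eta_B+p_1^-\zeta_B),\qquad Q_2=\eta_B+\sum_{l\in E}w_l\eta_l+w_3(\eta_A+p_2^+\zeta_A).$$

In the central limit, $v,w_3\to0$, $\;vp_1^-\to-\bar q_B$, $\;w_3p_2^+\to q_A$ and $\langle3n\rangle\to-1$. Hence, coefficient by coefficient in these variables,

$$\boxed{\ \frac{|q_A|^2|q_B|^2}{s}\,\mathcal A_n\ \to\ \delta^4\big(\eta_A+\mathsf Q_A-\bar q_B\zeta_B\big)\,\delta^4\big(\eta_B+\mathsf Q_B+q_A\zeta_A\big)\ e^{\zeta_A\cdot\bar{\mathsf Q}_A+\zeta_B\cdot\bar{\mathsf Q}_B}\ \mathcal C\ }\tag{6.3}$$

The four operators are the supercharges of the emitted partons:

$$\mathsf Q_A=\sum_{l\in E}\eta_l,\qquad\mathsf Q_B=\sum_{l\in E}w_l\eta_l,\qquad\bar{\mathsf Q}_A=\sum_{l\in E}p_l^+\frac{\partial}{\partial\eta_l},\qquad\bar{\mathsf Q}_B=\sum_{l\in E}\bar p_l^\perp\frac{\partial}{\partial\eta_l}.$$

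Gluon exchange is the coefficient of $\delta^4(\eta_A)\delta^4(\eta_B)$. It equals $\mathcal C$ whichever species scatter at the two ends.

Now let legs 2 and 3 be a gluon and a quark with helicities of opposite sign. For one value of $r$, the factor $\eta_A$ is then replaced by $1$ or by $\eta_A\zeta_A=\eta_2\eta_3/p_2^+$. Restoring the usual spinor normalisation multiplies a component of degree $D$ in $\eta_2,\eta_3$ by $|p_2^+|^{D/2-2}$. Both cases are therefore suppressed by $|p_2^+|^{-1/2}$, which is the behaviour of quark exchange. The same holds at the other end.

The corresponding coefficients of (6.3) are the quark-exchange vertices. The operator in (6.3) is a product of commuting factors, one for each $r$. Expanding one factor, with the monomials of end $A$ and then end $B$ written on the left, gives Table 2.

| end $A$ \ end $B$ | $\eta_B$ (gluon) | $1$ (quark) | $\eta_B\zeta_B$ (quark) |
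|---|---|---|---|
| $\eta_A$ (gluon) | $1$ | $\mathsf Q_B$ | $\bar{\mathsf Q}_B$ |
| $1$ (quark) | $-\mathsf Q_A$ | $\mathsf Q_A\mathsf Q_B$ | $\mathsf Q_A\bar{\mathsf Q}_B+\bar q_B$ |
| $\eta_A\zeta_A$ (quark) | $-\bar{\mathsf Q}_A$ | $q_A-\mathsf Q_B\bar{\mathsf Q}_A$ | $\bar{\mathsf Q}_A\bar{\mathsf Q}_B$ |

*Table 2. Operators that turn $\mathcal C$ into the vertices with quark exchange. One entry is applied for each value of $r$.*

Distinct flavours are again separated by (5.2), now including the quarks at the two ends. PEVs with quark exchange follow from (6.2) in the same way, by taking only the limit $X_{n-3}\to\infty$.

For example, apply $q_A-\mathsf Q_B\bar{\mathsf Q}_A$ to the Lipatov vertex. It multiplies the positive-helicity component by $q_A$, and the negative-helicity one by $q_A-p_4^\perp=q_B$. In our normalisation, this is the vertex of [10] for gluon emission between two Reggeized quarks.

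### 6.2 Inversion of the Regge limit

Consider the ordering $(1,\dots,n)$ at an arbitrary physical phase-space point. No rapidity hierarchy is assumed. For $3\le j\le n-1$ define

$$\Delta_j=-\frac{(p_1+p_3+\dots+p_j)^2}{s},\qquad x_j'=\frac1{\Delta_j}\left(x_j+x_j^2\,\frac{p_2-p_1}{s}\right),$$

and set

$$p_j'=x_j'-x_{j-1}'\quad(j\in E),\qquad q_A'=\frac{q_A}{\Delta_3},\qquad q_B'=\frac{q_B}{\Delta_{n-1}} .\tag{6.4}$$

Let $w_j'=p_j'^\perp/p_j'^+$. Define three $m\times m$ matrices, indexed by $E$:

$$G_{jl}=\frac{(w_{\min(j,l)}-w_3)(1-v\,w_{\max(j,l)})}{1-v\,w_3},\qquad G'_{jl}=w'_{\min(j,l)},\qquad t=\operatorname{diag}\Big(1-\frac{\beta_j}{p_1^-}\Big),\tag{6.5}$$

where $\beta_j=w_j\bar x_j^\perp-x_j^-$. The matrix $G'$ has determinant $w_4'\prod_l(w'_{l+1}-w'_l)$, so it is generically invertible.

The $p_j'$ are real, null, have positive energy and satisfy $\sum_jp_j'^\perp=q_A'-q_B'$. They are thus physical kinematics for a CEV. The complete superamplitude is

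$$\boxed{\ \mathcal A_n=\frac{\delta^8(Q)}{\langle12\rangle\langle23\rangle\cdots\langle n1\rangle}\ \hat{\mathcal C}\big(p',q_A',q_B';\ G'^{-1}t^{-1}G\,\hat\eta\big)\ }\tag{6.6}$$

with no remainder. Geometrically, the Regge limit sends the dual points $x_2$ and $x_n$ to null infinity, and a finite conformal transformation does the same. We establish (6.6) in four steps.

*Step 1: Grassmann variables.* By (6.2) it suffices to take $\eta_1=\eta_2=0$ and to replace $\eta_l$ by $\hat\eta_l$ at the end. On $Q=0$, eq. (3.3) then gives $\chi_1=\chi_2=\chi_3=\chi_n=0$. Also $\eta_3=-\sum_{l\in E}\langle nl\rangle\eta_l/\langle n3\rangle$. Inserting this in $\chi_j$, and using the Schouten identity for $l<j$, we find

$$\chi_j=\sum_{l\in E}\frac{\langle3\,\min(j,l)\rangle\,\langle\max(j,l)\,n\rangle}{\langle3n\rangle}\,\eta_l=-(G\eta)_j .\tag{6.7}$$

*Step 2: the twistors have a finite limit.* From (3.3),

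$$\begin{gathered}Z_1=(0,1,0,0),\qquad Z_2=(1,0,0,0),\\ Z_3=(1,w_3,w_3p_2^+,0),\qquad Z_n=(v,1,0,vp_1^-).\end{gathered}$$

In the central limit these converge to a configuration $Z^\infty(p,q_A,q_B)$, in which

$$Z_3^\infty=(1,0,q_A,0),\qquad Z_n^\infty=(0,1,0,-\bar q_B).$$

For $j\in E$, the twistor $Z_j^\infty$ is given by (3.3) with $x_j=k_A+p_4+\dots+p_j$. At the same time $G_{jl}\to G^\infty_{jl}=w_{\min(j,l)}$. Wherever $\mathcal R_n$ is regular at $Z^\infty$, eqs. (3.4) and (6.7) imply

$$\hat{\mathcal C}(p,q_A,q_B;\eta)=\mathcal R_n\big(Z^\infty(p,q_A,q_B);\,-G^\infty\eta\big).\tag{6.8}$$

*Step 3: a finite transformation reaches the limit.* Return to finite kinematics and apply

$$g:(a,b,\alpha,\beta)\mapsto\Big(a-\frac{\beta}{p_1^-},\ b-\frac{\alpha}{p_2^+},\ \alpha,\ \beta\Big),\qquad\det g=1 .$$

This map fixes $Z_1$ and $Z_2$. Since $\Delta_3=-p_3^+/p_2^+$ and $\Delta_{n-1}=-p_n^-/p_1^-$, it sends

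$$Z_3\mapsto(1,0,q_A',0),\qquad Z_n\mapsto(0,1,0,-\bar q_B').$$

To find its action on dual points, write $u=(b,-a)$, $\mu=(\alpha,\beta)$ and $\mathsf K=\operatorname{diag}(-1/p_2^+,\,1/p_1^-)$. Then $g$ acts as $u\mapsto u+\mu\mathsf K$. It takes the twistor line $\mu=ux$ to the line of

$$x'=(1+x\mathsf K)^{-1}x=\frac{x+x^2\operatorname{adj}\mathsf K}{\det(1+x\mathsf K)}.\tag{6.9}$$

Here $\operatorname{adj}\mathsf K=(p_2-p_1)/s$, and

$$\det(1+x\mathsf K)=1-\frac{x^+}{p_2^+}+\frac{x^-}{p_1^-}-\frac{x^2}{s}=-\frac{(x+p_1-p_2)^2}{s}.$$

So (6.9) reproduces the points $x'_j$ of (6.4).

From $x_3^2=p_2^+p_3^-$ and $x_{n-1}^2=p_1^-p_n^+$ we get $x_3'^-=0$ and $x_{n-1}'^+=0$. Hence $x_3'$ is precisely the vector $k_A$ of the primed kinematics.

For $j\in E$, the twistor $gZ_j$ lies on the lines of both $x'_{j-1}$ and $x'_j$. So $p_j'$ is null, and the first two entries of $gZ_j$ are proportional to $(1,w_j')$. The first entry is $t_{jj}$, and therefore

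$$gZ_j=t_{jj}\,Z_j^\infty(p',q_A',q_B').$$

By (F3),

$$\mathcal R_n(Z;-G\eta)=\mathcal R_n\big(Z^\infty(p',q_A',q_B');\,-t^{-1}G\eta\big).\tag{6.10}$$

The left-hand side is regular at generic kinematics. Thus $\mathcal R_n$ is regular at some points of the irreducible family $Z^\infty$, and hence at its generic point. This justifies (6.8), and it shows that the two limits in (4.1) and (4.2) can be taken in any order. Combining (6.8) with (6.10) gives (6.6).

*Step 4: the image is physical.* Let $H=p_3+\dots+p_j$. Then

$$(p_1+H)^2=H^+(H^-+p_1^-)-|H^\perp|^2<0,$$

because $H^+>0$ and $H^-+p_1^-=-\sum_{l>j}p_l^-<0$. So every $\Delta_j$ is positive.

Along the null segment $x=x_{j-1}+\tau p_j$, $0\le\tau\le1$, the determinant in (6.9) is affine in $\tau$, and so it stays positive. Since $x$ and $\mathsf K$ are Hermitian,

$$\frac{dx'}{d\tau}=(1+x\mathsf K)^{-1}\,p_j\,\big[(1+x\mathsf K)^{-1}\big]^\dagger$$

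is a non-zero positive semidefinite matrix. Its integral $p_j'$ is therefore real and has positive energy. This completes the derivation.

As an illustration, take $n=5$ with $(p^+,p^\perp)=(2,-2),\,(1,1),\,(\frac12,1)$ for legs $3,4,5$. Then $p_4'^+=7/40$ and $G'^{-1}t^{-1}G=7/12$. By section 5.4, eq. (6.6) gives

$$\frac{A(1^+2^+3^-4^-5^-)}{A(1^+2^+3^-4^+5^-)}=\Big(\frac{40}{7}\Big)^2\Big(\frac7{12}\Big)^4=\Big(\frac{35}{18}\Big)^2 .$$

This equals $s^2/s_{35}^2$, as the Parke–Taylor formulae require.

### 6.3 Consequences

**All QCD trees and all power corrections.** The Kleiss–Kuijf relations reduce every ordering to those with legs 1 and 2 adjacent [17]. After relabelling the outgoing legs, each of these has the form (6.6). Together with (5.2), this expresses every massless QCD tree amplitude through CEVs.

In (6.6), the variables $X_1$ and $X_{n-3}$ enter only through the MHV factor and the explicit maps (6.1), (6.4) and (6.5). Expanding these maps gives each power correction in terms of derivatives of the leading-power vertex.

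**PEVs from CEVs.** Taking only $X_{n-3}\to\infty$ in (6.6) gives

$$\mathcal P=\frac{q_B}{p_2^+}\,\frac{\delta^4\big(\sum_{i=2}^{n-1}\eta_i\big)}{w_3\prod_{l=3}^{n-2}(w_l-w_{l+1})}\ \hat{\mathcal C}\big(p',q_A',q_B';\ G'^{-1}G\,\hat\eta\big).\tag{6.11}$$

Here $1/p_1^-$, $v$ and $\zeta_B$ are set to zero, and $\Delta_j$ becomes the momentum fraction $(p_3^++\dots+p_j^+)/|p_2^+|$. Ref. [1] obtains the CEV as a limit of the PEV with one more parton. Eq. (6.11) reverses that step.

**A symmetry of the CEV.** Apply (6.9) directly to central kinematics, with

$$\mathsf K=\begin{pmatrix}0&\gamma\\ \bar\gamma&0\end{pmatrix},\qquad\gamma\in\mathbb C .$$

The corresponding map is $(a,b)\mapsto(a-\gamma\alpha,\ b+\bar\gamma\beta)$. Up to rescaling, it preserves the form of $Z^\infty_1$, $Z^\infty_2$, $Z^\infty_3$ and $Z^\infty_n$, with $q\mapsto q/(1-\gamma q)$ for both Reggeons. Eqs. (6.8) and (F3) then give

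$$\hat{\mathcal C}(p,q_A,q_B;\eta)=\hat{\mathcal C}\Big(p',\frac{q_A}{1-\gamma q_A},\frac{q_B}{1-\gamma q_B};\ G'^{-1}t^{-1}G^\infty\eta\Big),\qquad t_{jj}=1-\gamma\alpha_j .\tag{6.12}$$

This continuous family of relations is additional to those listed in [1].

## 7 Conclusions

We have extended the determination of tree-level QCD emission vertices from four partons to any number of partons and flavours, and from gluon exchange to quark exchange. All of them derive from the single function (5.5). The same function determines the complete tree amplitude through (6.6), so the central Regge limit of the superamplitude discards no information.

The results have three limitations. They are four-dimensional and restricted to massless partons at tree level. Individual terms of (5.4) and (5.5) have spurious poles, which cancel only in the sum. Finally, the linear map in (6.6) mixes helicities and species, so reconstructing even a pure-gluon amplitude generally requires the gluino and scalar components of the CEV.

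The derivation of (6.6) uses only supersymmetry, dual conformal invariance and regularity. It is natural to ask whether it extends to the finite part of planar loop amplitudes in $\mathcal N=4$ sYM. We have not addressed that question.

## A Diagrams that decouple in the peripheral limit

Put $\Lambda=p_n^-\to\infty$ at fixed small $\xi$. The terms retained in section 5.2 are of order $\Lambda\,\xi^0$, because of the factor $1/\langle n1\rangle$. There are two other classes of terms. They cannot overlap, since their defining diagonals cross.

**Diagonals ending between $n$ and $1$.** Suppose there are $\ell\ge1$ of these. Each has $P_d=p_1+H$, where $H$ is the momentum of a non-empty proper subset of $\{2,\dots,n-1\}$. Thus $H^+\ne0$, and

$$P_d^2\simeq-\Lambda H^+,\qquad\lambda_d=(v_d,1),\qquad v_d\simeq-\frac{H^++\xi\bar H^\perp}{\xi\Lambda}.$$

The subsets are nested, so their values of $H^+$ differ. Also $v=\bar q_B/\Lambda$. Each of the $\ell+1$ brackets at this corner is therefore of exact order $1/(\xi\Lambda)$.

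At its other end, such a diagonal is adjacent only to lines with spinors $(1,w)$ and finite $w$, so those brackets tend to $\pm1$. The numerators are finite. The term is of order

$$(\xi\Lambda)^{\ell+1}\Lambda^{-\ell}=\Lambda\,\xi^{\ell+1}.$$

**The diagonal $d_0$ that cuts off $\{n,1\}$.** At $\Lambda=\infty$ it has $P^+=0$ and $P^2=-|q_B|^2$. Its spinor is $(v_0,1)$ with $v_0=O(\xi)$. The triangle $(d_0,n,1)$ contributes the denominator

$$\langle d_0n\rangle\langle n1\rangle\langle1d_0\rangle\simeq v\,v_0^2 .$$

All other brackets containing $d_0$ tend to $\pm1$ as $\xi\to0$. On the support of $\delta^4(\sum_i\eta_i)$,

$$\langle d_0\,Q_{d_0}\rangle=\sum_{i=2}^{n-1}(1-v_0w_i)\,\eta_i=-v_0\sum_{i=2}^{n-1}w_i\eta_i .$$

The numerator is then of order $v_0^4$, and the term is of order $\Lambda\,\xi^2$.

After division by $s$, both classes have finite limits as $\Lambda\to\infty$, and these limits vanish as $\xi\to0$.
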